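# Short ears and the dichromatic number of oriented graphs with no induced directed $P_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aboulker, Charbit and Naserasr proved that $K_4$-free oriented graphs with no induced directed path on four vertices have dichromatic number at most $414$. We give a self-contained one-page proof, by a greedy ear decomposition, that works for every clique number $\omega$. Combined with the triangle-free case, it gives the bound $2\cdot 5^{\omega-2}$ for $\omega\ge2$. This lowers $414$ to $10$ and improves the general bound $(\omega+7)^{\omega+8.5}$ of Cook, Masařík, Pilipczuk, Reinald and Souza for this path. We also shorten the proof that orientations of complete multipartite graphs with no directed triangle are $2$-dicolourable.

## 1. Introduction

An *oriented graph* is a finite digraph with no loops, parallel arcs or directed cycles of length two. A *dicolouring* is a vertex colouring with no monochromatic directed cycle. The *dichromatic number* $\vec\chi(D)$ is the least number of colours in a dicolouring of $D$. For a vertex set $X$ we write $\vec\chi(X)$ for $\vec\chi(D[X])$.

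Adjacency, the neighbourhood $N(v)$ and the clique number $\omega(D)$ refer to the underlying undirected graph. We call $D$ *$\vec P_4$-free* if it has no induced path $a\to b\to c\to d$.

### Previous results

Aboulker, Charbit and Naserasr [1] proposed a directed version of the Gyárfás–Sumner conjecture and proved the following in support of it.

**Theorem A** ([1]). *Let $D$ be an oriented graph.*

1. *If $D$ is $\vec P_4$-free and $\omega(D)\le3$, then $\vec\chi(D)\le414$.*
2. *If $D$ is $\vec P_4$-free and $\omega(D)\le2$, then $\vec\chi(D)\le2$.*
3. *If $D$ is an orientation of a complete multipartite graph and has no directed triangle, then $\vec\chi(D)\le2$.*

Parts 1 and 3 give the two "heroic sets" of [1, Theorem 4.3]. The directed $4$-cycle shows that parts 2 and 3 are sharp.

Part 1 is the main and hardest result. Its proof rests on a reduction to *nice sets*, in which each vertex has no in-neighbour or no out-neighbour outside the set. It treats four classes in turn, with bounds $2$, $8$, $66$ and $414$. One of these classes is defined by excluding a special seven-vertex digraph.

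Cook, Masařík, Pilipczuk, Reinald and Souza [4] later proved
$$\vec\chi(D)\le(\omega(D)+7)^{\omega(D)+8.5}$$
whenever $D$ excludes some orientation of the four-vertex path as an induced subdigraph. They build a nice set around a maximum clique together with a path chosen by an extremal condition, and then bound several parts of its first and second neighbourhoods separately. Later work on longer paths and small trees [2, 5] also uses nice sets, under the name *dipolar sets*. The proofs in [1] and [4] are the only ones we know that bound $\vec\chi$ for the class in part 1, and we know of no better published bounds.

### What is new

We give a direct proof of the following inequality.

**Theorem 1.** *Let $D$ be a $\vec P_4$-free oriented graph and let $k\ge1$ be an integer. If $\vec\chi(N(v))\le k$ for every vertex $v$, then $\vec\chi(D)\le5k$.*

Every neighbourhood has smaller clique number than $D$, so induction gives
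$$\vec\chi(D)\le5^{\omega(D)-1}.$$
Thus Theorem 1 alone proves part 1 of Theorem A, with $25$ in place of $414$. Its proof is in Section 2. It needs no nice sets, auxiliary classes, special configurations or cited results, and it does not use the triangle-free case.

Section 3 proves parts 2 and 3 and deduces the following bounds.

**Corollary 2.** *Let $D$ be a $\vec P_4$-free oriented graph and let $t\ge2$.*

1. *If $\omega(D)\le t$, then $\vec\chi(D)\le2\cdot5^{t-2}$. In particular, $\vec\chi(D)\le10$ if $D$ is $K_4$-free.*
2. *If $D$ contains no transitive tournament on $t$ vertices, then $\vec\chi(D)\le10^{t-2}$.*

Some ingredients have appeared before. Sorting vertices by their first or last neighbour along a path or cycle is used in [4] and [2]. Vertices with both an in-neighbour and an out-neighbour in a given set are singled out in [4]. Chen, Ma and Zang [3] use ear decompositions for a different digraph colouring problem. The new step is to decompose the whole digraph into *shortest* ears. The vertices that the sorting argument cannot handle then fall into pairwise non-adjacent sets, each covered by two neighbourhoods.

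## 2. Proof of Theorem 1

A shortest directed cycle within a vertex set is induced, since a chord in either direction would give a shorter one. So a colouring is a dicolouring as soon as no *induced* directed cycle is monochromatic. Reusing one palette on all parts of a partition gives the following fact.

> $(*)$ If a vertex set $X$ is partitioned into parts of dichromatic number at most $c$, and every induced directed cycle in $X$ lies within one part, then $\vec\chi(X)\le c$.

The hypotheses of Theorem 1 pass to induced subdigraphs. Let $D$ be a counterexample with the fewest vertices, and let $V$ be its vertex set. Clearly $|V|\ge2$.

**Short ears.** Let $S$ be a nonempty proper subset of $V$. An *ear* of $S$ is a directed path in $D-S$, possibly a single vertex, whose first vertex has an in-neighbour in $S$ and whose last vertex has an out-neighbour in $S$.

By minimality, both $S$ and $V\setminus S$ have dichromatic number at most $5k$. By $(*)$, some induced directed cycle meets both sets. (In particular, $D$ has no isolated vertex.) This cycle has at most four vertices, because $D$ is $\vec P_4$-free. A maximal segment of it outside $S$ is therefore an ear of $S$ with at most three vertices.

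Let $E_0$ consist of an arbitrary vertex $r$. For $i=1,2,\dots$, until all vertices are used, let $E_i$ be a **shortest** ear of $E_0\cup\dots\cup E_{i-1}$. Each $E_i$ has at most three vertices.

**Four sets.** The *level* of a vertex $x$ is the least $i$ such that $x$ has a neighbour in $E_i$. Let $f(x)$ and $g(x)$ be the first and last neighbours of $x$ along this path $E_i$. The vertices of level $0$ form $N(r)$. Every other vertex belongs to at least one of
$$
\begin{aligned}
A&=\{x\notin N(r): f(x)\to x\},\\
B&=\{x\notin N(r): x\to g(x)\},\\
C&=\{x\notin N(r): g(x)\to x\to f(x)\}.
\end{aligned}
$$

**Claim 1.** $\vec\chi(A)\le k$ and $\vec\chi(B)\le k$.

Order $V$ by listing $E_0,E_1,\dots$, each in path order. Then $f(x)$ is the earliest neighbour of $x$, and every vertex other than $r$ has an earlier in-neighbour.

Let $x\to y$ be an arc with $x\in A$. Since $f(x)\ne r$, it has an in-neighbour $p<f(x)$. As $f(x)$ is the earliest neighbour of $x$, the vertex $p$ is not adjacent to $x$. In particular $p\ne y$, so
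$$p\to f(x)\to x\to y$$
is a path on four distinct vertices. It is not induced, so $y$ is adjacent to $p$ or to $f(x)$. In either case $f(y)\le f(x)$.

Hence $f$ is constant on every directed cycle in $A$. Each set $\{x\in A:f(x)=v\}$ lies in $N(v)$, so $(*)$ gives $\vec\chi(A)\le k$.

Reversing all arcs preserves the hypotheses and the levels, and reverses each ear. It exchanges $f$ with $g$ and $A$ with $B$. So $\vec\chi(B)\le k$ as well.

**Claim 2.** $\vec\chi(C)\le2k$.

Let $C_i$ be the set of vertices of $C$ of level $i$. Each vertex of $C_i$ has both an in-neighbour and an out-neighbour in $E_i$, and these are distinct. So if $C_i$ is nonempty, then $E_i$ has two or three vertices, and every vertex of $C_i$ is adjacent to one of the first two. Thus $\vec\chi(C_i)\le2k$.

Now let $x\in C_i$ and $y\in C_j$ with $i<j$, and put $S=E_0\cup\dots\cup E_{j-1}$. The shortest ear $E_j$ of $S$ has at least two vertices, so $S$ has no one-vertex ear. Since $x$ has both an in-neighbour and an out-neighbour in $S$, it follows that $x\in S$. But $y$ has level $j$, so it has no neighbour in $S$. Hence $x$ and $y$ are not adjacent.

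There are therefore no arcs between different sets $C_i$, and $(*)$ gives $\vec\chi(C)\le2k$.

**Conclusion.** Using disjoint palettes,
$$\vec\chi(D)\le\vec\chi(N(r))+\vec\chi(A)+\vec\chi(B)+\vec\chi(C)\le k+k+k+2k=5k,$$
a contradiction. $\square$

## 3. The two-colour results and the final bounds

The proof of part 2 is the argument of [1], included for completeness.

**Proof of Theorem A, part 2.** By $(*)$ we may assume that $D$ is strongly connected. Since $D$ has no triangle and no induced $\vec P_4$, the ends of every directed walk with three arcs are distinct and adjacent.

Fix a vertex $r$, and let $L_i$ be the set of vertices at directed distance $i$ from $r$. We show by induction that no $L_i$ contains an arc. This is clear for $L_0$, and it holds for $L_1$ because $D$ has no triangle.

Suppose that $x\to y$ is an arc in $L_i$ with $i\ge2$. Choose paths $u\to u'\to x$ and $v\to v'\to y$ with $u,v\in L_{i-2}$. The walk $u\to u'\to x\to y$ shows that $u$ and $y$ are adjacent, and their distances from $r$ force $y\to u$. The walk $v\to v'\to y\to u$ now shows that $L_{i-2}$ contains an arc, a contradiction.

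Colour each vertex by the parity of its distance from $r$. An arc from $L_i$ to $L_j$ has $j\le i+1$ and $j\ne i$. So the distance strictly decreases along every monochromatic arc, and no directed cycle is monochromatic. $\square$

For part 3 we use the same colouring as [1], but we prove its key property without case analysis.

**Proof of Theorem A, part 3.** Let $X_1,\dots,X_n$ be the parts of $D$. A complete multipartite graph has no induced cycle of length at least five. So every induced directed cycle of $D$ is a $4$-cycle alternating between two parts. Call such a cycle a *square*.

Let $Q$ be a square and let $z$ lie outside its two parts, so that $z$ is adjacent to every vertex of $Q$. If $q'\to q$ is an arc of $Q$ and $q\to z$, then $q'\to z$, because there is no directed triangle. Going backwards around $Q$, we see that if one vertex of $Q$ sends an arc to $z$, then all do.

Let $Q$ and $Q'$ be squares through a vertex $a$, and let $b$ and $b'$ be the successors of $a$ on them. Suppose that $b$ and $b'$ lie in different parts. Since $a\to b'$, the observation applied to $Q$ gives $b\to b'$. By symmetry $b'\to b$, which is impossible. So all squares through $a$ use the same two parts.

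Colour $a\in X_i$ red if it lies on a square whose other part is some $X_j$ with $j>i$, and blue otherwise. Every square receives both colours, so this is a dicolouring. $\square$

**Proof of Corollary 2.** Both statements follow by induction on $t$.

For the first, the case $t=2$ is part 2 of Theorem A. For $t\ge3$, every neighbourhood has clique number at most $t-1$, so Theorem 1 applies with $k=2\cdot5^{t-3}$.

For the second, $D$ has no arcs when $t=2$. For $t\ge3$, neither the in-neighbourhood nor the out-neighbourhood of a vertex contains a transitive tournament on $t-1$ vertices. So Theorem 1 applies with $k=2\cdot10^{t-3}$. $\square$

## References

[1] P. Aboulker, P. Charbit and R. Naserasr, Extension of Gyárfás–Sumner conjecture to digraphs, *Electron. J. Combin.* 28(2) (2021), P2.27. Theorem numbers refer to arXiv:2009.13319.

[2] P. Aboulker, G. Aubian, P. Charbit and S. Thomassé, $(\vec P_6,\text{triangle})$-free oriented graphs have bounded dichromatic number, *Electron. J. Combin.* 31(4) (2024), P4.60. arXiv:2212.02272.

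[3] Z. Chen, J. Ma and W. Zang, Coloring digraphs with forbidden cycles, arXiv:1403.8127 (2014).

[4] L. Cook, T. Masařík, M. Pilipczuk, A. Reinald and U. S. Souza, Proving a directed analogue of the Gyárfás–Sumner conjecture for orientations of $P_4$, *Electron. J. Combin.* 30(3) (2023), P3.36. arXiv:2209.06171.

[5] R. Mahmoud, A. Prazyan and S. M. K. Ratul, Dichromatic bounds for triangle-free digraphs forbidding orientations of 5-vertex trees, arXiv:2612.11938 (2026).
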